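\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\Q{\mathbb Q}\def\K{\mathbb K}
\def\cM{\mathcal M}\def\cC{\mathcal C}\def\cF{\mathcal F}

\begin{document}
\title{Commuting integrals of real Hamiltonian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many integrals in involution a real Hamiltonian form inherits from a Liouville integrable system with $n$ degrees of freedom, when the real structure is required to preserve only the Hamiltonian. Let $2n-k$ be the rank of the Poisson field generated by the integrals and their conjugates. If this field is of algebraic type, every real form has $\min(n,k+1)$ independent real meromorphic integrals in involution. This number is optimal for all $n$ and $k$. For real systems and linear involutions, Liouville integrability in the meromorphic class always passes to the real forms if and only if $n\le2$. For each $n\ge4$ we give an even polynomial Hamiltonian $H(p,q)$, integrable by entire functions, such that $H(ip,iq)$ has at most three independent commuting real analytic integrals, even in a neighbourhood of a certain equilibrium.

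\medskip\noindent
PACS: 02.30.Ik Integrable systems; 45.20.Jj Lagrangian and Hamiltonian mechanics
\end{abstract}

\section{Introduction}

Real Hamiltonian forms (RHF) were introduced by Gerdjikov, Kyuldjiev, Marmo and Vilasi \cite{GKMV} as a source of new integrable models. One complexifies an analytic Hamiltonian system, composes the complex conjugation with a canonical involution $\cC$ preserving the Hamiltonian $H$, and restricts the dynamics to the fixed points. The construction has since been applied to affine Toda field theories \cite{GGS} and carried over to holomorphic symplectic manifolds \cite{AF}. Its central statement, Proposition~3 of \cite{GKMV}, is that a system with $n$ commuting analytic or meromorphic integrals $I_j$ has only Liouville integrable RHF. The argument given there works when $\cC$ preserves the $I_j$. If only $H$ is preserved, the functions $I_j\circ\cC$ are again integrals, but they need not commute with the $I_j$.

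Our aim is to find the exact number of commuting integrals that survive. Suppose that the $I_j$, their conjugates and all their Poisson brackets contain $2n-k$ independent functions. Under an algebraicity condition, which holds in particular for rational integrals and linear $\cC$, we show that every RHF has
\[
\min(n,k+1)
\]
independent real integrals in involution. The real structure may be non-linear and need not be compatible with the integrals. Polynomial Hamiltonians show that this number cannot be raised for any $n$ and $k$. In the setting of \cite{GKMV} itself, the unconditional statement turns out to be true for $n\le2$ and false for every $n\ge3$. For $n\ge4$ it fails even for germs of real analytic functions and for formal power series.

The closest later work is that of Arathoon and Fontaine \cite[Sect.~5]{AF}, who also conclude that integrability passes from a holomorphic system to its real forms. Taking real and imaginary parts preserves the number of independent integrals (see also \cite{MR}), and with it integrability in the non-commutative sense of \cite{MF}. Bolsinov and Jovanovi\'c \cite{BJ} showed how to pass from non-commutative integrability to commuting $C^\infty$ integrals. We claim no novelty for these facts. The results below concern commuting integrals in the analytic and meromorphic classes, and they show that an unconditional transfer of integrability can hold only in some weaker sense of this kind.

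\section{Real Hamiltonian forms and their integrals}\label{sec:pos}

Let $\cM^\C$ be a connected complex manifold of complex dimension $2n$ with a holomorphic symplectic form $\omega$. Our conventions are $\{p,q\}=1$ and $\dot F=\{H,F\}$. Let $\sigma$ be an antiholomorphic involution with $\sigma^*\omega=\bar\omega$ and non-empty fixed point set $\cM_\R$. For a meromorphic function $F$ put
\[
F^\sigma=\overline{F\circ\sigma}.
\]
This operation is antilinear and preserves products and Poisson brackets. We call $F$ {\em $\sigma$-real} if $F^\sigma=F$. Every $F$ is a linear combination of the $\sigma$-real functions $F+F^\sigma$ and $i(F-F^\sigma)$.

A $\sigma$-real function restricts to a real function on the real symplectic manifold $\cM_\R$. Restriction preserves brackets. It also preserves functional independence, since a meromorphic function vanishing on an open part of $\cM_\R$ is zero. The RHF of a $\sigma$-real Hamiltonian $H$ is its restriction to $\cM_\R$. By {\em meromorphic integrals of the RHF} we mean the $\sigma$-real meromorphic functions on $\cM^\C$ that commute with $H$.

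We assume that $H$ is $\sigma$-real and has independent commuting meromorphic integrals $I_1=H,I_2,\dots,I_n$. The situation of \cite{GKMV}, which we call the {\em linear setting}, is the following special case:
\begin{itemize}
\item $\cM^\C=\C^{2n}$ with the standard form, and the $I_j$ are real on $\R^{2n}$;
\item $\sigma(z)=\cC\bar z$, where $\cC$ is a real linear canonical involution with $H\circ\cC=H$.
\end{itemize}
There $F^\sigma=F\circ\cC$ for every $F$ that is real on $\R^{2n}$.

Let $\cF$ be the field generated over $\C$ by the $I_j$, the $I_j^\sigma$ and their iterated brackets. It consists of integrals and is stable under $\sigma$ and under the bracket. We write its {\em rank}, the maximal number of functionally independent elements, as $2n-k$. We say that $\cF$ is of {\em algebraic type} if it is finitely generated and its transcendence degree equals its rank. This is automatic when $\cM^\C$, $\omega$, $\sigma$ and the $I_j$ are algebraic.

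\begin{proposition}\label{pro:pos}
We have $1\le k\le n$, and the following statements hold for meromorphic integrals.

i) The RHF has $2n-k$ independent integrals whose generic level sets are isotropic.

ii) The RHF has $\min(n,2)$ independent commuting integrals, and $n$ of them if $k=n$.

iii) If $\cF$ is of algebraic type, the RHF has $\min(n,k+1)$ independent commuting integrals.

\noindent In i) and ii) the integrals can be taken holomorphic if the $I_j$ are holomorphic.
\end{proposition}

\begin{proof}
At a generic point let $W$ be the span of the differentials of the elements of $\cF$, and $L$ the span of the $dI_j$. Since $L$ is Lagrangian, $W^\perp\subset L\subset W$. Moreover $\dim W^\perp=k$ and $dH\in W^\perp$. The space $W$ is spanned by the differentials of $F+F^\sigma$ and $i(F-F^\sigma)$, where $F$ runs over the generators of $\cF$. This gives the bounds on $k$ and i). If $n\ge2$, one of these functions is independent of $H$, and it commutes with $H$. If $k=n$ then $W=L$, so they all commute. This gives ii).

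For iii) we show that the centre of $\cF$ has rank $k$. We use chains of fibres, as in \cite{Cam}. Let $\mathcal P$ be a smooth affine variety with function field $\cF$, so that $\dim\mathcal P=2n-k$. Let $\tau_1,\tau_2$ be maps from $\mathcal P$ to varieties whose function fields are the algebraic closures in $\cF$ of $\C(I_1,\dots,I_n)$ and of $\C(I_1^\sigma,\dots,I_n^\sigma)$. After shrinking $\mathcal P$ we may assume the following.
\begin{itemize}
\item The $I_j$, the $I_j^\sigma$ and the bracket are regular. The symplectic leaves have dimension $2(n-k)$, and the Hamiltonian fields of the generators of $\cF$ span their tangent spaces.
\item The maps $\tau_1,\tau_2$ are smooth morphisms with irreducible fibres.
\item The tangent spaces to these fibres are spanned by the Hamiltonian fields of the $I_j$, respectively of the $I_j^\sigma$.
\end{itemize}
The last condition can be met because the fibres have dimension $n-k=\dim L/W^\perp$. It implies that each fibre lies in a symplectic leaf.

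Let $S_0$ consist of one point, and put $S_{l+1}=\tau^{-1}(\tau(S_l))$, with $\tau=\tau_1$ and $\tau=\tau_2$ in turn. These sets are constructible. They are irreducible, because $\tau$ is open with irreducible fibres. They lie in the leaf through $S_0$, so their dimension is at most $2(n-k)$. Their Zariski closures therefore stabilize at a variety $S$ with $\dim S\le2(n-k)$. For each of the two maps, $S$ is the closure of a union of fibres. Hence $S$ is invariant under the Hamiltonian fields of the $I_j$ and $I_j^\sigma$, and under their commutators. So $S$ contains the leaf, and the Zariski closure of every leaf has dimension $2(n-k)$.

We now apply the theorem of G\'omez-Mont and Bonnet \cite{GM,Bon}: if the Zariski closure of a very general leaf of an algebraic foliation has codimension $k$, these closures are the very general fibres of a dominant rational map to a variety of dimension $k$. Thus $\cF$ has $k$ independent central elements. The centre is stable under $\sigma$, so we may take them $\sigma$-real. If $k<n$ then $2n-k>k$, and we add one more independent $\sigma$-real element of $\cF$.
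\end{proof}

One can often bound $k$ from below without computing any brackets.

\begin{corollary}
Let $\cF$ be of algebraic type. Suppose that $H$ is holomorphic near an equilibrium in $\cM^\C$, not necessarily in $\cM_\R$, whose eigenvalues span a space of dimension $d$ over $\Q$. Then the RHF has $\min(n,d+1)$ independent commuting meromorphic integrals. In particular it is Liouville integrable if $d\ge n-1$.
\end{corollary}

\begin{proof}
The number of independent meromorphic integrals at an equilibrium is at most the rank of the lattice of integer relations between the eigenvalues \cite{CLZ}. Hence $2n-k\le2n-d$.
\end{proof}

\section{Quadratic Poisson brackets and real commuting functions}\label{sec:quad}

To show that Proposition~\ref{pro:pos} is optimal we need a Poisson algebra whose large commutative subalgebras are exchanged by $\sigma$. Call a complex $m\times m$ matrix {\em generic} if its $m^2$ entries are linearly independent over $\Q$. Consider an anti-Hermitian matrix $A+iS$, with $A$ real antisymmetric and $S$ real symmetric. It is generic if the $A_{jl}$, $j<l$, are independent over $\Q$ and the same is true of the $S_{jl}$, $j\le l$.

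For $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_m)$ consider the brackets
\begin{equation}\label{eq:quad}
\{x_j,x_l\}=\{y_j,y_l\}=0,\qquad \{x_j,y_l\}=M_{jl}\,x_jy_l .
\end{equation}
Laurent expansions and leading monomials are standard tools for such brackets \cite{GL,MO}. The additional step below is to compare two adjacent orderings of the monomials.

\begin{lemma}\label{lem:rigid}
Let $\K\supset\C$ be a field, and give $\K(x,y)$ the $\K$-bilinear bracket \eqref{eq:quad} with $M$ generic. Let $\sigma$ be an automorphism of this field which preserves $\K$ and exchanges each $x_j$ with $y_j$. If $f\notin\K$, $f^\sigma=f$ and $\{f,g\}=0$, then $f$ and $g$ are algebraically dependent over $\K$.
\end{lemma}

\begin{proof}
Put $\xi=(x,y)$ and split the lattice of exponents as $\Z^{2m}=\Lambda_x\oplus\Lambda_y$. For $\alpha=(a,b)$ and $\beta=(a',b')$ we have
\[
\{\xi^\alpha,\xi^\beta\}=\pi(\alpha,\beta)\,\xi^{\alpha+\beta},\qquad
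\pi(\alpha,\beta)=a^TMb'-a'^TMb .
\]
Since $M$ is generic, $\pi(\alpha,\beta)=0$ means that the matrices $ab'^T$ and $a'b^T$ are equal. For $\alpha\ne0$ this implies
\begin{equation}\label{eq:G}
\beta\in\Lambda_x\ \mbox{ if }\alpha\in\Lambda_x,\qquad
\beta\in\Lambda_y\ \mbox{ if }\alpha\in\Lambda_y,\qquad
\beta\in\Q\alpha\ \mbox{ otherwise}.
\end{equation}

Fix a total order on $\Z^{2m}$ compatible with addition. For $g\ne0$ let $v(g)$ be the lowest exponent in the numerator minus the lowest exponent in the denominator. We write differential forms over $\K$ in terms of the $d\xi_j/\xi_j$, and let $v$ of a form be the least value of $v$ on its coefficients. Then $v(dg/g)\ge0$.

For $g\notin\K$ put $\hat g=g$ if $v(g)\ne0$. If $v(g)=0$, let $\hat g$ be $g$ minus its leading coefficient, so that $v(\hat g)>0$. In both cases
\[
e(g):=v(\hat g)=v(dg)\ne0,
\]
and the leading coefficient of $dg$ is a non-zero multiple of the vector $e(g)$. Taking the leading term of the bracket, we find that $\{f,g\}=0$ implies $\pi(e(f),e(g))=0$.

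We claim that there are a real linear form $\ell$, an order in which $\ell(\gamma)>0$ implies $\gamma>0$, and a primitive vector $\alpha_0$ with $\ell(\alpha_0)\ne0$, such that
\begin{equation}\label{eq:claim}
e(g)\in\Z\alpha_0\quad\mbox{for all $g\notin\K$ commuting with $f$.}
\end{equation}
Write $df$ as a form with polynomial coefficients divided by a polynomial. The non-zero differences of the exponents that occur define finitely many hyperplanes in the space of forms $\ell$. These cut the space into chambers, and inside a chamber $e(f)$ depends neither on $\ell$ nor on the order refining it. Suppose that $e(f)\notin\Lambda_x\cup\Lambda_y$ in some chamber. Then any $\ell$ in that chamber with rationally independent coefficients satisfies the claim, by \eqref{eq:G}.

Otherwise $e(f)$ lies in $\Lambda_x$ or in $\Lambda_y$ for each chamber. Both cases occur, since $f^\sigma=f$. So there are two chambers with a common wall, in which $e(f)$ equals $\alpha\in\Lambda_x$ and $\beta\in\Lambda_y$ respectively. Take $\ell$ in the interior of the wall such that its kernel in $\Z^{2m}$ is a cyclic group $\Z\delta$. Exactly two orders refine $\ell$, and they correspond to the two chambers. Denote their functions $e$ by $e_\pm$, with $e_+(f)=\alpha$ and $e_-(f)=\beta$.

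The number $\ell(v(dg))$ is the same for both orders. Hence $e_+(g)-e_-(g)\in\Z\delta$ for every $g\notin\K$. In particular $\delta$ is proportional to $\alpha-\beta$. So it is not proportional to $\alpha$, and $\ell(\alpha)\ne0$. If $g$ commutes with $f$, then $e_+(g)\in\Lambda_x$ and $e_-(g)\in\Lambda_y$ by \eqref{eq:G}. Their difference is proportional to $\alpha-\beta$, so $e_+(g)$ is proportional to $\alpha$. This proves \eqref{eq:claim}.

Suppose now that $g$ commutes with $f$ and $df\wedge dg\ne0$. Put
\[
N(g)=\ell\big(v(d\log\hat f\wedge d\log\hat g)\big)\ge0 .
\]
If $e(f)=r\alpha_0$ and $e(g)=r'\alpha_0$, then $g_1=\hat g^{\,r}\hat f^{-r'}$ commutes with $f$, is independent of it, and has $v(g_1)=0$. So $e(g_1)>0$, and \eqref{eq:claim} gives $\ell(e(g_1))\ge|\ell(\alpha_0)|$. From
\[
d\log\hat f\wedge d\log\hat g_1=r\,\frac{g_1}{\hat g_1}\;d\log\hat f\wedge d\log\hat g
\]
we get $N(g_1)\le N(g)-|\ell(\alpha_0)|$. Repeating this step makes $N$ negative, a contradiction. Hence $df\wedge dg=0$.
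\end{proof}

We pass from rational functions to power series by Ziglin's lemma \cite{Zig}. We recall the proof, since we need it for formal series.

\begin{lemma}[Ziglin]\label{lem:Z}
Let $F_1,\dots,F_r$ be quotients of formal power series over $\C$ with $dF_1\wedge\dots\wedge dF_r\ne0$. Then $\C[F_1,\dots,F_r]$ contains $r$ elements whose lowest order homogeneous parts are algebraically independent.
\end{lemma}

\begin{proof}
Give the variables and their differentials order one. The order of $\bigwedge_j dF_j/F_j$ is then a non-negative integer. Suppose that the lowest parts of the $F_j$ satisfy a polynomial relation $T=0$, and take $T$ of least degree. We may assume that $T$ is weighted homogeneous of some weight $d$, the weights being the orders of the $F_j$, and that $\partial_1T\ne0$. By minimality $F_1\,\partial_1T(F)$ has order $d$, while $T(F)$ is non-zero of order greater than $d$. Replacing $F_1$ by $T(F)$ multiplies the form by $F_1\,\partial_1T(F)/T(F)$, and so lowers its order. This can happen only finitely many times.
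\end{proof}

\begin{proposition}\label{pro:obs}
Give $\C[[x,y,w,\eta_1,\dots,\eta_{k-1}]]$ the Poisson bracket for which $\eta_0=w\prod_jx_jy_j$ and $\eta_1,\dots,\eta_{k-1}$ are central and \eqref{eq:quad} holds, where $M$ is a power series in $\eta_0,\dots,\eta_{k-1}$ with generic constant term $M_0$. Let $\sigma$ be the antilinear involution with
\[
x_j^\sigma=y_j,\qquad w^\sigma=\pm w,\qquad \eta_l^\sigma=\eta_l\quad(l\ge1).
\]
Then any $k+2$ commuting $\sigma$-real quotients of such series are functionally dependent.
\end{proposition}

\begin{proof}
Suppose that they are independent. Take the lowest order parts of all non-zero elements of the field that they generate over $\C$, and let $\mathcal Z$ be the field generated by these parts. It is stable under $\sigma$, and by Lemma~\ref{lem:Z} its transcendence degree is at least $k+2$. The brackets of the variables are quadratic up to higher order terms, and the quadratic part is obtained by replacing $M$ with $M_0$. So $\mathcal Z$ is commutative for the bracket defined by $M_0$.

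Now $\mathcal Z\subset\K(x,y)$, where $\K=\C(\eta_0,\dots,\eta_{k-1})$ has transcendence degree $k$. Since $\mathcal Z$ is spanned by its $\sigma$-real elements, two of these are algebraically independent over $\K$. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\section{The basic model}\label{sec:basic}

We now realize \eqref{eq:quad} as the algebra of all integrals of a Hamiltonian system. Let $M$ be an invertible $m\times m$ matrix. On $\C^{2m+2}$ take coordinates $q_0,p_0,U_j,V_j$ whose only non-zero brackets are
\[
\{p_0,q_0\}=1,\qquad\{U_j,V_l\}=M_{jl}.
\]
Let $f_j,g_j$ be non-constant polynomials in $q_0$ whose product $Q=\prod_jf_jg_j$ has simple zeros. Let $\phi$ and $\psi$ be the vectors with components $f_j'/f_j$ and $g_j'/g_j$. Define
\begin{equation}\label{eq:P}
P=p_0+V^TM^{-1}\phi-\psi^TM^{-1}U,\qquad
x_j=f_je^{U_j},\qquad y_j=g_je^{V_j}.
\end{equation}
On functions of $q_0,U,V$ the derivation $\{P,\cdot\}$ acts as
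\begin{equation}\label{eq:Z}
Z=\frac{\partial}{\partial q_0}-\sum_j\phi_j\frac{\partial}{\partial U_j}-\sum_j\psi_j\frac{\partial}{\partial V_j}.
\end{equation}
So the $x_j$ and $y_j$ commute with both $P$ and $q_0$, and they satisfy \eqref{eq:quad}. Note that $QP$ is a polynomial. We write $\Sigma=\sum_j(U_j+V_j)$.

In this section we take $M$ generic and anti-Hermitian, fix a real $\epsilon\ne0$, and set
\begin{equation}\label{eq:fg}
f_j=j\epsilon+q_0,\qquad g_j=j\epsilon-q_0 .
\end{equation}
Define $\sigma$ by $q_0^\sigma=-q_0$, $p_0^\sigma=-p_0$ and $U_j^\sigma=V_j$. It respects the brackets because $\bar M=-M^T$. We have $\phi^\sigma=-\psi$, whence $P^\sigma=-P$, and also $x_j^\sigma=y_j$. Finally put $h=Q^2P$.

\begin{proposition}\label{pro:basic}
Let $n=m+1\ge3$. The $\sigma$-real polynomial $H=ih$ has the $n$ independent commuting entire integrals $H,x_1,\dots,x_m$. The field $\cF$ is of algebraic type with $k=1$. Any three commuting meromorphic integrals of the RHF are dependent.
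\end{proposition}

\begin{proof}
On the set $Q\ne0$ we may use $q_0,U,V,h$ as coordinates, and in them the Hamiltonian field of $h$ is $Q^2Z$. The map $(x,y,h)$ is a submersion of this set onto $(\C\setminus0)^{2m}\times\C$. Since $\cF=\C(x,y,h)$, the first two statements follow. Let $F$ be any meromorphic integral.

{\em Step 1.} A fibre of $(x,y,h)$ is the curve
\[
U_j=\log\frac{x_j}{f_j(q_0)},\qquad V_j=\log\frac{y_j}{g_j(q_0)},
\]
taken with all branches of the logarithms. A small loop around a zero of $f_j$ or $g_j$ changes the corresponding logarithm by $\pm2\pi i$ and leaves the others unchanged. So the fibre is connected. Since $ZF=0$, the function $F$ is locally the pull-back of a meromorphic germ on the base, and this germ is constant along the fibre. Hence $F=G(x,y,w)$, where
\[
w=\frac{h}{\prod_jx_jy_j}=QP\,e^{-\Sigma}
\]
is entire and $G$ is meromorphic on the set $\prod_j x_jy_j\ne0$.

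{\em Step 2.} On the hypersurface $f_j=0$ we have
\begin{equation}\label{eq:w}
x_j=0,\qquad w=L(V)\,e^{-\Sigma},
\end{equation}
where $L$ is a non-zero multiple of $(V^TM^{-1})_j$. We shall use only that $L$ is a non-constant affine function. Prescribe non-zero values for $w$, for all $y_l$, and for the $x_l$ with $l\ne j$. They determine $V$ and the $U_l$, $l\ne j$, up to integer multiples of $2\pi i$. We can choose $V$ with $L(V)\ne0$, and then choose $U_j$ so that $w$ takes the prescribed value.

At the resulting point $dx_j$ is a non-zero multiple of $dq_0$, and $\partial w/\partial U_j=-w\ne0$. So $(x,y,w)$ is a submersion there, and composing $F$ with a local section extends $G$. The same argument applies to $g_j=0$. Thus $G$ extends meromorphically to all points at which at most one coordinate vanishes. By Levi's theorem \cite{GR}, meromorphic functions extend across analytic subsets of codimension at least two. So $G$ is meromorphic at the origin.

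Independent commuting $\sigma$-real integrals $F$ give independent commuting $\sigma$-real germs $G$, with $w^\sigma=-w$. Proposition~\ref{pro:obs} with $k=1$ allows at most two of them.
\end{proof}

This model is a real form of a holomorphic integrable system in the sense of \cite{AF}. It is not yet in the linear setting, which needs a second real form on which the $x_j$ are real. To obtain one we let $M$ depend on an integral that is odd under $\cC$. Then $M$ is real on the initial phase space and anti-Hermitian on the RHF.

\section{Polynomial Hamiltonians with non-integrable RHF}\label{sec:poly}

Let $m\ge2$, $k\ge2$ and $n=m+k$. On $\R^{2n}$ take the canonical pairs $(q_j,p_j)$ for $0\le j\le m$, a pair $(a,b)$, and pairs $(a_l,b_l)$ for $2\le l\le k-1$. Let $\cC$ change the sign of all variables, so that $\cM_\R=i\R^{2n}$. Put
\[
s=\tfrac12(a^3+3a)+ab^2,\qquad \epsilon=s^2+1,\qquad J_l=a_lb_l .
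\]
Choose a generic positive definite Hermitian matrix and factor it as $(R_0+iR_1)(R_0-iR_1)^T$ with $R_0,R_1$ real. Write $R(s)=R_0+sR_1$, $q=(q_1,\dots,q_m)$ and $p=(p_1,\dots,p_m)$, and define
\[
U=R(s)(sq+p),\qquad V=R(-s)(sq-p),\qquad M(s)=2s\,R(s)R(-s)^T .
\]
These functions involve $a,b$ only through $s$, so their brackets are computed as if $s$ were constant. They are the brackets of Section~\ref{sec:basic} with $M=M(s)$. The matrix $M(i)$ is invertible and generic.

Define $P,x_j,y_j$ by \eqref{eq:P} and \eqref{eq:fg}, and set
\begin{equation}\label{eq:H}
h=\det M(s)\;Q^2P,\qquad H=s^2+h^2+\sum_{l=2}^{k-1}\omega_lJ_l ,
\end{equation}
where the $\omega_l$ are real and linearly independent over $\Q$. The involution $\cC$ exchanges $U$ with $V$ and sends $M$ to $-M^T$. As before it exchanges $x_j$ with $y_j$ and changes the sign of $P$. Hence $h\circ\cC=\pm h$, and $H$ is an even real polynomial. Let $o\in\cM_\R$ be the point at which $a=i$ and all other variables vanish. At this point $s=i$ and $dH=0$.

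\begin{proposition}\label{pro:poly}
The system \eqref{eq:H} is Liouville integrable on $\R^{2n}$ with real entire integrals, and $\cF$ is of algebraic type and has rank $2n-k$. Any $k+2$ commuting integrals of its RHF are dependent, in each of the following classes:

i) functions meromorphic on $\C^{2n}$;

ii) real formal power series at $o$, and in particular real analytic functions on a connected neighbourhood of $o$ in $\cM_\R$.
\end{proposition}

\begin{proof}
The $2m+k$ functions $x_j,y_j,h,s,J_l$ are independent integrals. The $n$ functions $H,x_j,s,J_l$ commute, and for them $\cF=\C(x,y,h^2,s,J_2,\dots,J_{k-1})$. This proves the first statement.

{\em Step 1: every integral commutes with $s$ and the $J_l$.} Near $o$ we have $\epsilon=-3(a-i)^2-2b^2+\dots$. By Birkhoff's normal form in one degree of freedom there are complex formal canonical coordinates $a_1,b_1$, centred at $(a,b)=(i,0)$, in which $\epsilon$ is a series in $J_1=a_1b_1$. It has the form $\epsilon=\omega_1J_1+\dots$ with $\omega_1^2=-24$. So $\omega_1,\dots,\omega_{k-1}$ are linearly independent over $\Q$. We have
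\[
\{H,\cdot\}=\sum_{l=1}^{k-1}\Omega_lE_l+2h\,\Gamma,\qquad
E_l=a_l\frac{\partial}{\partial a_l}-b_l\frac{\partial}{\partial b_l},\qquad
\Omega_l=\frac{\partial H}{\partial J_l},
\]
where $\Gamma$ is the Hamiltonian field of $h$ for constant $s$, and $\Omega_l(o)=\omega_l$.

Let $F$ be an integral which is a quotient of formal series at $o$. This covers both i) and ii). Expand $F$ as an iterated Laurent series in the $a_l,b_l$, whose coefficients are quotients of series in $q_0,p_0,q,p$. The operator $\{H,\cdot\}$ commutes with the $E_l$. So the part of $F$ with given eigenvalues $\kappa_l\in\Z$ of the $E_l$ is again an integral. If this part is non-zero, its leading coefficient $c$ satisfies
\[
\Big(\sum_l\kappa_l\Omega_l\Big)c+2h\,\Gamma c=0\qquad\mbox{at }J_1=\dots=J_{k-1}=0 .
\]
The second term has higher order than $c$, since $h$ vanishes at $o$ to order at least two. Therefore $\sum\kappa_l\omega_l=0$, and all $\kappa_l$ vanish. Thus $E_lF=0$ for all $l$, and then also $\Gamma F=0$.

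{\em Step 2: proof of i).} Suppose that there are $k+2$ independent commuting $\sigma$-real meromorphic integrals. By Step~1, near a generic point they depend on $a,b$ and on the $a_l,b_l$ with $l\ge2$ only through the $k-1$ functions $s,J_2,\dots,J_{k-1}$. Fix imaginary values of these $2k-2$ variables. Outside a set of values of measure zero the following holds:
\begin{itemize}
\item $\epsilon\ne0$, and $M(s)$ is invertible and generic, because this is true of $M(i)$;
\item the integrals restrict to meromorphic functions on the resulting slice $\C^{2m+2}$;
\item at least $(k+2)-(k-1)=3$ of the restrictions are independent.
\end{itemize}
The slice is stable under $\sigma$. Since $\epsilon$ is real and $M(s)$ is anti-Hermitian on it, it is the model of Section~\ref{sec:basic}. The restrictions are commuting $\sigma$-real integrals of that model. This contradicts Proposition~\ref{pro:basic}.

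{\em Step 3: the formal integrals.} Put $\eta=(\epsilon,J_2,\dots,J_{k-1})$ and
\[
w=\frac{h}{\prod_j x_jy_j}=\det M\;QP\,e^{-\Sigma}.
\]
By Step~1 the integrals which are formal power series at $o$ form the kernel $\mathcal I$ of $\Gamma$ in $\C[[\eta,q_0,p_0,U,V]]$. In these coordinates
\[
\Gamma=\det M\;Q^2Z-\frac{\partial h}{\partial q_0}\,\frac{\partial}{\partial p_0}.
\]
We claim that $\mathcal I=\C[[x,y,w,\eta]]$. The differentials of $q_0,x,y,w,\eta$ form a basis over the field of quotients. So there are dual derivations $D_{q_0},D_{x_j},\dots$, which commute with each other, and $\Gamma$ is a multiple of $D_{q_0}$. If a series $G(x,y,w,\eta)$ becomes zero after substitution, then applying these derivations and taking constant terms gives $G=0$. So $\C[[x,y,w,\eta]]$ is a subring of $\mathcal I$.

Conversely let $F\in\mathcal I$. The $f_j$ and $g_j$ are pairwise non-associate primes of $\C[[\eta,q_0,p_0,U,V]]$, and they divide all coefficients of $Q^2Z$. Modulo $f_j$ we have
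\[
\frac{\partial h}{\partial q_0}\equiv\det M\,(Q/f_j)^2\,(V^TM^{-1})_j\not\equiv0,
\]
and similarly modulo $g_j$. Hence $Q$ divides $\partial F/\partial p_0$. Since $\partial w/\partial p_0$ is $Q$ times a unit, the derivation $D=D_w=(\partial w/\partial p_0)^{-1}\partial/\partial p_0$ maps $\mathcal I$ into itself. As $Dw=1$ and $w(o)=0$, we have the formally convergent Taylor expansion
\begin{equation}\label{eq:T}
F=\sum_{l\ge0}w^lF_l,\qquad
F_l=\frac1{l!}\sum_{r\ge0}\frac{(-w)^r}{r!}\,D^{l+r}F\in\mathcal I,\qquad DF_l=0 .
\end{equation}
It is therefore enough to treat integrals independent of $p_0$.

Such an integral satisfies $QZF=0$. Reducing this equation modulo $f_j$ shows that $f_j$ divides $\partial F/\partial U_j$. Likewise $g_j$ divides $\partial F/\partial V_j$. On functions independent of $p_0$ we have $D_{x_j}=x_j^{-1}\partial/\partial U_j$ and $D_{y_j}=y_j^{-1}\partial/\partial V_j$. So these derivations preserve the ring of integrals independent of $p_0$. Since $x_j(o)=y_j(o)=0$, we can apply \eqref{eq:T} with each $x_j$ and $y_j$ in turn in place of $w$. This reduces us to integrals independent of $p_0,U,V$. For these $ZF=0$ says that $F$ is a series in $\eta$. The claim follows.

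Statement ii) is now Proposition~\ref{pro:obs}, with $\eta_0=h$ and $M=M(i\sqrt{1-\epsilon}\,)$.
\end{proof}

\begin{example}
For four degrees of freedom take $m=k=2$, $\gamma=2^{1/3}$ and
\[
R(s)=\begin{pmatrix}1&0\\ \gamma+s&1\end{pmatrix}.
\]
The entries of $M(i)/2i$ are $1$, $\gamma-i$, $\gamma+i$ and $\gamma^2+2$, so $M(i)$ is generic. The Hamiltonian is $H=s^2+h^2$ with
\[
h=2s\,(\epsilon^2-q_0^2)^2(4\epsilon^2-q_0^2)^2
\Big[2sp_0+(sq-p)\cdot R(s)^{-1}\phi-(sq+p)\cdot R(-s)^{-1}\psi\Big],
\]
where $\phi_j=1/(q_0+j\epsilon)$ and $\psi_j=1/(q_0-j\epsilon)$. On $\R^8$ it has the commuting integrals $s$, $h$, $(q_0+\epsilon)e^{U_1}$ and $(q_0+2\epsilon)e^{U_2}$. On $i\R^8$ it has six independent real analytic integrals, but no four independent real analytic integrals commute.
\end{example}

\section{Three degrees of freedom}\label{sec:three}

For $n=3$ there is no room for the extra pair $(a,b)$, so we use $h$ itself as the odd parameter. The construction works for every odd $n=m+1\ge3$.

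Choose a real invertible antisymmetric $m\times m$ matrix $A$ and a real vector $\nu$ such that $A+i\nu\nu^T$ is generic. Algebraically independent entries will do, and for $m=2$ one may take $A_{12}=1$ and $\nu=(1,2^{1/3})$. Put $\mu=A^{-1}\nu$, so that $\mu\cdot\nu=0$. On $\R^{2n}$ take linear coordinates $q_0,p_0,u_j,v_j$ whose only non-zero brackets are $\{p_0,q_0\}=1$ and $\{u_j,v_l\}=A_{jl}$. Then
\[
\cC:(q_0,p_0,u,v)\mapsto(-q_0,-p_0,v,u)
\]
is a canonical involution. For a constant $\lambda$ the vectors
\[
U=u-\tfrac\lambda2(\mu\cdot u)\,\nu,\qquad V=v+\tfrac\lambda2(\mu\cdot v)\,\nu
\]
have the brackets of Section~\ref{sec:basic} with
\[
M(\lambda)=A+\lambda\nu\nu^T,\qquad M(\lambda)^{-1}=A^{-1}+\lambda\mu\mu^T .
\]
Note that $\mu\cdot U=\mu\cdot u$ and $\mu\cdot V=\mu\cdot v$. Take $f_j=(q_0-j)^2+1$ and $g_j=(q_0+j)^2+1$. Then \eqref{eq:P} gives $P=P_0+\lambda P_1$, where
\[
P_0=p_0+v^TA^{-1}\phi-\psi^TA^{-1}u,\qquad
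P_1=\tfrac12\big[(\mu\cdot\phi)(\mu\cdot v)-(\mu\cdot\psi)(\mu\cdot u)\big].
\]
Under $\cC$ the function $P_0$ is odd, while $P_1$ and $Q$ are even.

Let $\chi(q_0)$ be the polynomial of degree less than $4m$ which equals $i$ at the zeros of $Q$ in the upper half-plane and $-i$ at the others. By uniqueness it is real and odd. The equation $Q^2P+\chi=\lambda$ is linear in $\lambda$, with solution
\begin{equation}\label{eq:h}
h=\frac{Q^2P_0+\chi}{\Delta},\qquad \Delta=1-Q^2P_1 .
\end{equation}
For each constant $\lambda$ the functions $x_j,y_j$ of \eqref{eq:P} commute with $Q^2P+\chi-\lambda=(h-\lambda)\Delta$. So they commute with $h$ at the points where $h=\lambda$.

From now on we substitute $\lambda=h$ in $U,V,P,x_j,y_j$. By the chain rule, the $x_j$ and $y_j$ commute with $h$ and satisfy \eqref{eq:quad} with $M=M(h)$. They are holomorphic on $X=\{\Delta\ne0\}$. The involution $\cC$ exchanges them and changes the sign of $h$. On $Q=0$ we have $\Delta=1$ and $h=\pm i$, so
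\[
w=\frac{h^2+1}{\prod_jx_jy_j}=\frac{h^2+1}{Q}\,e^{-\Sigma}
\]
is holomorphic on $X$ as well.

It remains to remove the singularities at $\Delta=0$. The even and the odd linear functions of $u,v$ form two mutually commuting symplectic spaces. So we can choose real linear canonical coordinates, each pair even or odd, whose position variables include $q_0$ and $q_\pm=\mu\cdot(u\pm v)$. Then
\[
B:=\Delta-1=b_+(q_0)\,q_++b_-(q_0)\,q_-,
\]
where $b_+$ is an even and $b_-$ an odd real polynomial. Their greatest common divisor $\rho$ is divisible by $Q$, and it is even or odd. By B\'ezout's identity there are real rational functions $r_\pm(q_0)$ such that $\rho r_\pm$ are polynomials and $r_+b_++r_-b_-=1$. Taking the even part of this identity, we may assume that $r_+$ is even and $r_-$ is odd. Consider the map of the configuration space
\begin{equation}\label{eq:Phi}
q_\pm\mapsto q_\pm+r_\pm(q_0)\,(e^B-1-B),
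\end{equation}
which leaves the other position variables fixed. It has the following properties.
\begin{itemize}
\item It is entire and equals the identity on $\rho=0$, because $\rho^2$ divides $e^B-1-B$.
\item For $\rho\ne0$ it preserves $r_-q_+-r_+q_-$ and sends $B$ to $e^B-1$.
\item Consequently its Jacobian is $e^B$ and its image is the set $\Delta\ne0$.
\end{itemize}
Its cotangent lift $\Phi:\C^{2n}\to X$ is therefore a surjective, locally biholomorphic canonical map. It is real and commutes with $\cC$. Over $\rho\ne0$ it is the infinite cyclic covering defined by $\log\Delta$.

\begin{proposition}\label{pro:three}
Let $n\ge3$ be odd. The real entire Hamiltonian $H=(h\circ\Phi)^2$ is invariant under $\cC$ and has the $n$ independent commuting real entire integrals $H$ and $x_j\circ\Phi$. The field $\cF$ is of algebraic type with $k=1$. Any three commuting meromorphic integrals of the RHF are dependent.
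\end{proposition}

\begin{proof}
On the set $\rho\Delta\ne0$ we use the coordinates $q_0,U,V,h$. They identify it with the set $\rho\Delta\ne0$ in a new copy of $\C^{2n}$, since $\Delta$ depends only on $q_0$, $\mu\cdot U$ and $\mu\cdot V$. In these coordinates the $2m+1$ integrals $x,y,h$ are clearly independent. So the Hamiltonian field of $h$ is a non-zero multiple of the field $Z$ in \eqref{eq:Z}. The field $\cF$ is the pull-back of $\C(x,y,h)$. This proves the first two statements.

Let $F$ be a meromorphic integral of $H$, and hence of $h\circ\Phi$. We first show that it is invariant under the covering group of $\Phi$. The field $Z$ is regular across $\Delta=0$, and
\[
Z(\Delta/Q^2)=(Q^{-2})'-\tfrac12\big[(\mu\cdot\phi)'\,(\mu\cdot V)-(\mu\cdot\psi)'\,(\mu\cdot U)\big].
\]
The rational functions $\mu\cdot\phi$ and $\mu\cdot\psi$ have non-empty disjoint sets of poles, so their Wronskian is non-zero. Hence, for generic $q_0$, the affine functions $\Delta/Q^2$ and $Z(\Delta/Q^2)$ of $U,V$ have independent linear parts. There is therefore a point with $\rho\ne0$, $\Delta=0$ and $Z\Delta\ne0$. Near it $\Delta,x,y,h$ are coordinates, and $ZF=0$ says that $F$ does not depend on $\log\Delta$. So $F$ is invariant under $\log\Delta\mapsto\log\Delta+2\pi i$ on an open set, and hence everywhere.

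Thus $F$ descends to the set $\rho\Delta\ne0$. The fibres of $(x,y,h)$ in the set $Q\ne0$ of the new copy of $\C^{2n}$ are connected, as in Step~1 of the proof of Proposition~\ref{pro:basic}. None of them lies in $\Delta=0$. Indeed, when $q_0$ tends radially to a zero of $Q$, the vectors $U,V$ grow logarithmically along the fibre, so that $\Delta\to1$. Removing the discrete set $\rho\Delta=0$ therefore leaves each fibre connected and non-empty. It follows that $F=G(x,y,h)\circ\Phi$ with $G$ meromorphic on $(\C\setminus0)^{2m}\times\C$.

Regard $G$ as a function of $(x,y,w)$ in a small polydisc around the origin, by means of
\[
h=i\sqrt{1-\eta_0},\qquad \eta_0=w\prod_jx_jy_j .
\]
At the zero $q_0=j+i$ of $f_j$ we have $h=i$, and
\[
w=(h+i)\Big(QP+\frac{\chi-i}{Q}\Big)e^{-\Sigma}
\]
takes the form \eqref{eq:w}. Here $L$ is a non-zero multiple of $(V^TM(i)^{-1})_j$ plus a constant. The corresponding formula holds at the zero $q_0=-j+i$ of $g_j$. Since $\Phi$ is surjective and locally biholomorphic, Step~2 of the proof of Proposition~\ref{pro:basic} applies and shows that $G$ is meromorphic at the origin. We have $x_j^\sigma=y_j$ and $w^\sigma=w$, and $M_0=A+i\nu\nu^T$ is generic. The last statement now follows from Proposition~\ref{pro:obs}.
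\end{proof}

\begin{corollary}\label{cor:main}
The following statements hold for meromorphic integrals.

i) The number $\min(n,k+1)$ in Proposition~\ref{pro:pos} is optimal for all $1\le k\le n$. It is optimal within the linear setting too, except possibly when $k=1$ and $n\ge4$ is even.

ii) In the linear setting, every RHF of every Liouville integrable system with $n$ degrees of freedom is Liouville integrable if and only if $n\le2$. The same is true for entire integrals.
\end{corollary}

\begin{proof}
For $k\ge n-1$ the number in i) is $n$, which is the largest possible. For $2\le k\le n-2$ use Proposition~\ref{pro:poly}, and for $k=1$ use Propositions~\ref{pro:basic} and~\ref{pro:three}. Statement ii) follows from Proposition~\ref{pro:pos} for $n\le2$, from Proposition~\ref{pro:three} for $n=3$, and from Proposition~\ref{pro:poly} with $k=2$ for $n\ge4$.
\end{proof}

\section{Discussion}

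\begin{enumerate}
\item The Toda and Calogero--Moser examples of \cite{GKMV} are not affected. There the involution acts on the Lax matrix and maps its spectral invariants to spectral invariants, so that $k=n$. Liouville integrability can be lost only by superintegrable systems. In the algebraic case this needs at least $n+2$ independent integrals, and the cases $m=2$ above show that $n+2$ are enough.

\item The complexifications of all our examples are Liouville integrable. Their RHF therefore pass every test that depends only on the complex dynamics, such as those of Ziglin \cite{Zig} and of Morales-Ruiz and Ramis \cite{MoRa}.

\item Proposition~\ref{pro:poly} also restricts smooth integrals, such as those constructed in \cite{BJ}. For any $k+2$ commuting $C^\infty$ integrals of that RHF, the exterior product of their differentials vanishes to infinite order at $o$.

\item Some questions are not settled here. In the linear setting the number of commuting integrals that is always inherited is exactly two for odd $n\ge3$. For even $n\ge4$ we know only that it is two or three. For $n=3$ our obstruction concerns integrals that extend meromorphically to $\C^6$, and not arbitrary real analytic ones. Finally, our integrals contain exponentials, and we have not required complete flows or compact level sets. We do not know whether Liouville integrability can be lost in the linear setting when all the $I_j$ are polynomials.
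\end{enumerate}

\end{document}
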